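# Uniqueness in Rough Almost Complex Structures: the Critical Modulus of Continuity

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION.

We write $\mathbf D$ for the unit disc, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. Let $J$ be a continuous almost complex structure on $\mathbf C^n$. A *$J$-holomorphic disc* is a continuous map $u:\mathbf D\to\mathbf C^n$, of class $W^{1,2}_{loc}$, with $u_y=J(u)u_x$ almost everywhere. We say that $u$ has *order $m$* at $z_0$ if $m$ is a positive integer and
$$|u(z)-u(z_0)|=|z-z_0|^{m+o(1)}\qquad (z\to z_0).$$
In that case $z_0$ is isolated in its fibre.

A *modulus* is a continuous nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The structure $J$ is of class $\mathcal C^\omega$ if $\|J(p)-J(p')\|\le C\omega(|p-p'|)$ on each compact set. Set
$$\Lambda(\omega)=\liminf_{s\to0}\ \frac1{\log\log(1/s)}\int_s^1\omega(r)^2\,\frac{dr}r\ \in[0,\infty].$$
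If $\omega(s)=c(\log\frac1s)^{-1/2}$ near $0$, then $\Lambda(\omega)=c^2$. If $\omega(s)=o\big((\log\frac1s)^{-1/2}\big)$, then $\Lambda(\omega)=0$. Replacing $\omega(s)$ by $K\omega(bs^a)$ multiplies $\Lambda$ by $K^2/a$.

We prove the following.

**Proposition 1.** *Let $J$ be of Hölder class $\mathcal C^\alpha$, for any $0<\alpha<1$, and let $u$ be a nonconstant $J$-holomorphic disc. Then the fibres of $u$ and the set of its critical points are discrete. More precisely, let $z_0\in\mathbf D$, and choose affine coordinates in which $u(z_0)=0$ and $J(0)=J_{st}$. Then, for some integer $m\ge1$ and some vector $v\ne0$,*
$$u(z)=v(z-z_0)^m+O(|z-z_0|^{m+\alpha}),\qquad \partial u(z)=mv(z-z_0)^{m-1}+o(|z-z_0|^{m-1}).$$

**Proposition 2.** *Let $\omega$ be a modulus and $n\geq2$.*

*(a) If $\Lambda(\omega)=0$ and $J$ is of class $\mathcal C^\omega$, every nonconstant $J$-holomorphic disc has an order at every point. In particular its fibres are discrete.*

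*(b) If $\Lambda(\omega)>0$, there are a structure $J$ of class $\mathcal C^\omega$ on $\mathbf C^n$ and a nonconstant $\mathcal C^\infty$ $J$-holomorphic disc that vanishes on a nonempty open set.*

Here is the background. For Lipschitz structures, an expansion as in Proposition 1 is known; see Ivashkovich and Shevchishin [6] and the references there. Below the Lipschitz class, two distinct discs can agree on an open set ([6], [11]). Nevertheless Rosay [11] proved that, for $J$ of class $\mathcal C^{1/2}$, a disc that is *constant* on an open set is constant. He asked whether this holds for all Hölder exponents. He also asked whether the open set can be replaced by a zero of infinite order, or by a non-isolated zero. Proposition 1 answers these questions affirmatively, and Proposition 2 says exactly how rough $J$ may be.

Where $J$ is close to $J_{st}$, the discs are the solutions of
$$\bar\partial u=Q(u)\,\overline{\partial u},\tag{E}$$
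with a complex matrix $Q$ that is as regular as $J$ and vanishes where $J=J_{st}$ (see 4.1). This leads to the inequality
$$|\bar\partial u|\le\omega(|u|)\,|\partial u|\quad\text{a.e.},\tag{IN}$$
for continuous maps $u:\mathbf D\to\mathbf C^n$ of class $W^{1,2}_{loc}$. Norms are Euclidean. For (IN) the size of $\Lambda$ matters, and there are two thresholds.

**Proposition 3.** *Let $\omega$ be a modulus.*

*(a) If $\Lambda(\omega)\le\frac12$, then for every $n$, a solution of (IN) that vanishes on a nonempty open set vanishes identically.*

*(b) If $\Lambda(\omega)\le\frac14$, then for every $n$, a solution $u\not\equiv0$ of (IN) has an order at each of its zeros. So its zeros are isolated and of finite order.*

*(c) Both constants are optimal. If $\Lambda(\omega)>\frac12$, there is, for some $n$, a smooth solution $u\not\equiv0$ that vanishes on a disc. If $\Lambda(\omega)>\frac14$, there is, for some $n$, a smooth solution $u\not\equiv0$ with a non-isolated zero of infinite order. One can take $n=2$ if $\Lambda(\omega)>\frac\pi4$, respectively $\Lambda(\omega)>\frac\pi8$.*

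**Comments.**

1) Proposition 3 of [11] is statement (a) for $\omega(s)=Ks^{1/2}$ and $\mathcal C^1$ maps. We know of no later improvement of that exponent. The strong unique continuation theorem of Pan and Zhang [9] concerns $|\bar\partial u|\le V|u|$ with $V\in L^2$. Here $V$ would be $\omega(|u|)|\partial u|/|u|$, which is not known in advance to be square integrable.

2) Rosay [11] constructed smooth maps into $\mathbf C^2$ with a zero of infinite order and $|\bar\partial u|/|\partial u|\to0$. He obtained from them a non-isolated zero for a continuous structure on $\mathbf C^4$. Coffman and Pan [4] made the ratio vanish to infinite order. Iwaniec, Verchota and Vogel [7] have a Lipschitz map into $\mathbf C^2$ that vanishes on a half-plane, with bounded but not small distortion. One can check that the first example in [11] satisfies (IN) with $\omega(s)=C(\log\frac1s)^{-1/2}$, so the critical modulus was implicit there. Proposition 3(c) shows that such an example can vanish on an open set, which is a further question of [11].

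3) As in [11], the positive results come from a Carleman estimate. The new points are a weight adapted to the decay of $u$, a sliding argument, and Lemma 1, which gives the endpoints $\frac12$ and $\frac14$. The examples use the scheme of successive frequencies that goes back to Pliś [10], as do those of [11] and [4].

4) The constants in Proposition 3 are optimal for statements valid in all dimensions. We do not determine the best constants in a fixed dimension $n\ge2$. This does not affect Proposition 2. For $n=1$ the classical theory of the Beltrami equation applies, and no condition on $\Lambda$ is needed [1].

## §1. $\bar\partial$ estimates.

**Notation.** We work on the cylinder $Z=\mathbf C/2\pi i\mathbf Z$, with coordinate $\zeta=t+i\theta$, so that $2\bar\partial=\partial_t+i\partial_\theta$. The substitution $z=z_0+re^{-\zeta}$ turns a punctured disc into a half-cylinder, and preserves (E) and (IN). Maps take values in $\mathbf C^n$, and $\|\cdot\|$ is the $L^2$ norm. The constant $\kappa_n\le\frac16$ comes from the standard interior estimate, Lemma A of the Appendix. In this section the constants $C$ depend only on $n$.

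Let $\phi(t)$ be a real function with locally Lipschitz derivative, and put $P_\pm=\partial_t\pm(i\partial_\theta-\phi')$. If $v\in W^{1,2}(Z)$ has compact support and $w=e^\phi v$, then
$$2e^\phi\bar\partial v=P_+w,\qquad 2e^\phi\partial v=P_-w-2\phi'w.\tag{1}$$
Integration by parts gives the usual identity (see [5], and Lemma 1 of [11])
$$\|P_+w\|^2=\|P_-w\|^2+2\int\phi''|w|^2.\tag{2}$$

**1.1.** The first lemma uses that the target has finite dimension. It is in the spirit of Calabi's theorem [3] that no piece of the flat plane embeds holomorphically and isometrically in a finite-dimensional projective space.

**Lemma 1.** *On the square $S=(0,1)^2$, let $D_\pm=\partial_x\pm(i\partial_y-2x)$. For all $w\in W^{1,2}(S,\mathbf C^n)$,*
$$\|w\|\le C\Big(\|D_-w\|+\big\|\,2|w|-|D_+w|\,\big\|\Big).$$

*Proof.* Otherwise there are $w_j$, with $\|w_j\|=1$, for which the right-hand side tends to $0$. Both $D_+w_j$ and $D_-w_j$ are bounded in $L^2$, so $w_j$ is bounded in $W^{1,2}(S)$. A subsequence converges in $L^2(S)$ to some $w$, with $\|w\|=1$ and $D_-w=0$.

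Since $D_-=2\partial+2x$, we have $\partial(w_j-w)\to0$ in $L^2$. Hence $w_j\to w$ in $W^{1,2}_{loc}$, and $|D_+w|=2|w|$.

Now $w=e^{-x^2}\bar F$ with $F$ holomorphic in $z=x+iy$, and the last equality reads $|F'-2xF|=|F|$. With $\tilde F=F'-zF$, this is
$$|\tilde F|^2+|zF|^2=2\,\mathrm{Re}\,\langle z\tilde F+\tfrac12F,\,F\rangle .$$
By polarization, it is an identity in $\mathcal O(S)\otimes\overline{\mathcal O(S)}$.

Let $V$ be the span of the components $F_1,\dots,F_n$ of $F$. Let $\ell$ be any linear form on $\mathcal O(S)$ that vanishes on $V$. Applying $\ell\otimes\bar\ell$ kills the right-hand side, so $\ell(zF_j)=0$ for all $j$. Therefore $zV\subset V$. This is impossible, because $0<\dim V<\infty$ and multiplication by $z$ has no eigenvector. Q.E.D.

**1.2.** Call a positive function $\epsilon$ on $\mathbf R$ a *staircase* if $\mathbf R$ is partitioned into intervals $[h_k,h_{k+1})$, $k\in\mathbf Z$, on which $\epsilon=1/(h_{k+1}-h_k)$.

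**Lemma 2.** *There is $\epsilon_0\in(0,\kappa_n]$, depending only on $n$, such that the following holds with $\gamma=2-\epsilon_0$. Let $\epsilon\le\epsilon_0$ be a staircase. Let $\phi$ be a bijection of $\mathbf R$, with $\phi'$ positive and locally Lipschitz, such that*
$$\phi''=\gamma\lambda^2\ \text{ a.e.},\qquad\text{where }\lambda=\epsilon(\phi)\,\phi'.$$
*Then, for all compactly supported $v\in W^{1,2}(Z)$,*
$$\|\lambda e^\phi v\|\le C\,\big\|e^\phi\big(|\bar\partial v|-\epsilon(\phi)|\partial v|\big)_+\big\|.$$

*Proof.* Put
$$w=e^\phi v,\qquad d=2\lambda|w|-|P_+w|,\qquad X^2=\|P_-w\|^2+\|d\|^2.$$
We first show that, for all small $\epsilon_0$,
$$\|\lambda w\|\le C_1X,\tag{3}$$
with $C_1$ independent of $\epsilon_0$.

Consider the strip $t_k<t<t_k+l$ on which $h_k<\phi<h_{k+1}$. The mean value of $l\lambda$ on it is $1$. Also $\log\phi'$ varies on it by $\gamma\epsilon(h_k)\le2\epsilon_0$. So $l\lambda=1+O(\epsilon_0)$ and $l^2\phi''=2+O(\epsilon_0)$. Lift $w$ to $\mathbf C$, and define on $S$
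$$\tilde w(x,y)=e^{il\phi'(t_k)y}\,w(t_k+lx,\theta_0+ly).$$
Then
$$D_\pm\tilde w=l\,e^{il\phi'(t_k)y}P_\pm w+O(\epsilon_0)\tilde w.$$
Apply Lemma 1 and absorb the $O(\epsilon_0)$ terms. We get
$$\int\lambda^2|w|^2\le C_1^2\int(|P_-w|^2+d^2)$$
on the corresponding square of side $l$. Integrating over $\theta_0\in[0,2\pi]$ and summing over $k$ gives (3).

Let $R=2e^\phi(|\bar\partial v|-\epsilon(\phi)|\partial v|)_+$. By (1), $-d\le\epsilon_0|P_-w|+R$. Hence
$$|P_+w|^2+d^2=4\lambda^2|w|^2-2d|P_+w|\le4\lambda^2|w|^2+2|P_+w|(\epsilon_0|P_-w|+R).$$
Integrate, and use (2), (3) and $\|P_+w\|\le(2C_1+1)X$. Since $4-2\gamma=2\epsilon_0$, we obtain
$$X^2\le2\epsilon_0C_1^2X^2+2(2C_1+1)X(\epsilon_0X+\|R\|).$$
For $\epsilon_0$ small this gives $X\le C\|R\|$, and (3) finishes the proof. Q.E.D.

**1.3.** The next lemma uses linear weights with half-integer slope, a classical device (compare [8]). It shows that a map which vanishes to infinite order decays fast at *every* scale.

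**Lemma 3.** *Let $u$ be continuous and $W^{1,2}_{loc}$ on $\{t\ge T\}$, with $|\bar\partial u|\le\kappa|\partial u|$ and $0<\kappa\le\kappa_n$. Assume that $u=O(e^{-Nt})$ for every $N$. Then*
$$\sup_{t\ge T+3}|u|\le Ce^{-1/(8\kappa)}\sup_{t\ge T}|u|.$$

*Proof.* Let $\tau$ be the largest element of $\frac12+\mathbf Z$ with $\kappa(1+4\tau)\le\frac12$. Then $\tau>0$ and $\tau\ge\frac1{8\kappa}-\frac54$. Take $\phi=\tau t$. For compactly supported $w$,
$$\|P_\pm w\|^2=\|\partial_tw\|^2+\|(i\partial_\theta-\tau)w\|^2\ge\tfrac14\|w\|^2.$$
Apply this to $w=e^{\tau t}\chi(t)u$, where $\chi$ is a cutoff supported in $(T,T'+1)$ and equal to $1$ on $[T+1,T']$. By (1),
$$\|P_+w\|\le\kappa(1+4\tau)\|P_+w\|+2\|e^{\tau t}\chi'u\|.$$
So $\|w\|\le8\|e^{\tau t}\chi'u\|$. Letting $T'\to\infty$ gives
$$\|e^{\tau t}u\|_{L^2(t>T+1)}\le Ce^{\tau(T+1)}\sup_{t\ge T}|u|.$$
Now apply Lemma A on discs of radius $1$ contained in $\{t>T+2\}$. Q.E.D.

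## §2. Proof of the uniqueness statements.

In 2.1–2.5 we fix $n$, the constants $\epsilon_0,\gamma$ of Lemma 2, and a modulus with $\Lambda=\Lambda(\omega)\le\frac12$.

**2.1. The weight.** Choose $\eta>0$ with $\gamma<2(1-\eta)$, and $s_0>0$ with $\omega(s_0)\le\epsilon_0$. Put $f(h)=\epsilon_0$ for $h\le0$, and
$$f(h)=\max\Big\{\omega\big(s_0e^{-(1-\eta)h}\big),\ \frac{\epsilon_0}{1+\eta h}\Big\}\quad\text{for }h\ge0.$$
Let $\epsilon$ be the staircase with $h_0=0$ and $h_{k+1}=h_k+1/f(h_k)$. It is nonincreasing and tends to $0$ at $+\infty$. Moreover $f\le\epsilon\le\epsilon_0$, and
$$\int_0^\infty(\epsilon^2-f^2)\le\sum_{k\ge0}\frac{f(h_k)^2-f(h_{k+1})^2}{f(h_k)}\le2\epsilon_0.$$
Set
$$W(h)=\int_0^h\epsilon^2,\qquad G(h)=\int_0^he^{-\gamma W}.$$
Then $\liminf_{h\to\infty} W(h)/\log h=\Lambda/(1-\eta)$. By the choice of $\eta$,
$$\liminf_{h\to\infty}\frac{\gamma W(h)}{\log h}<1,\qquad\text{and this lower limit is }<\tfrac12\text{ if }\Lambda\le\tfrac14.\tag{4}$$
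Since $G(h)\ge he^{-\gamma W(h)}$ for $h>0$, (4) shows that $G$ is a bijection of $\mathbf R$.

For $\tau>0$ and $a\in\mathbf R$, the function $\phi(t)=G^{-1}(\tau(t-a))$ has $\phi'=\tau e^{\gamma W(\phi)}$. It therefore satisfies the hypotheses of Lemma 2.

**2.2. Sliding the weight.**

**Lemma 4.** *There is $\delta\in(0,s_0)$ with the following property. Let $u$ satisfy (IN) and $|u|\le\delta$ on $\{t>-2\}$. Let $\tau\ge1$ and $T>0$. If*
$$|u|\le\delta\exp\big(-G^{-1}(\tau(T+2))\big)\quad\text{for }t\ge T,$$
*then $|u|<s_0\exp\big(-(1-\eta)G^{-1}(\tau t)\big)$ for $0\le t\le T$.*

*Proof.* For $0\le a\le T$ let $\phi_a(t)=G^{-1}(\tau(t-a))$, and consider the assertion
$$|u|<s_0e^{-(1-\eta)\phi_a}\quad\text{on }\{0\le t\le T\}.$$
It holds for $a=T$. Suppose that it fails for $a=0$. Take the largest $a$ for which it fails, and write $\phi=\phi_a$. Then the weak inequality holds, with equality at some point $\zeta_*=t_*+i\theta_*$. Since $\delta<s_0$, the value $\phi_*=\phi(t_*)$ is positive.

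We have $\omega(|u|)\le\epsilon(\phi)$ on all of $\{-2<t\le T+2\}$. Indeed, where $\phi\le0$, this follows from $\omega(\delta)\le\epsilon_0$. Where $\phi>0$ and $t\le T$, it follows from the weak inequality. On $\{T\le t\le T+2\}$, it follows from $|u|\le\delta e^{-\phi}$.

Let $\chi(t)$ be a cutoff supported in $(-2,T+2)$ and equal to $1$ on $[-1,T+1]$, with $|\chi'|\le2$. Then
$$|\bar\partial(\chi u)|-\epsilon(\phi)|\partial(\chi u)|\le|\chi'||u|,$$
and $e^\phi|u|\le\delta$ on the support of $\chi'$. Lemma 2 gives
$$\|\lambda e^\phi\chi u\|\le C\delta.$$

Let $B$ be the disc with centre $\zeta_*$ and radius $\rho=1/\phi'(t_*)\le1$. On $B$ we have $\chi=1$. Since $|(1/\phi')'|\le2\epsilon_0^2\le\frac12$, we also have $\frac2{3\rho}\le\phi'\le\frac2\rho$ and $|\phi-\phi_*|\le2$ on $B$. There
$$\epsilon(\phi)\ge f(\phi_*+2)\ge\epsilon_0e^{-\eta(\phi_*+2)},\qquad\text{so}\qquad \lambda e^\phi\ge C^{-1}\rho^{-1}e^{(1-\eta)\phi_*}.$$
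By Lemma A,
$$s_0=e^{(1-\eta)\phi_*}|u(\zeta_*)|\le C\rho^{-1}e^{(1-\eta)\phi_*}\|u\|_{L^2(B)}\le C\delta.$$
The constant does not depend on $u$, $\tau$, $T$ or $\delta$. For small $\delta$ this is a contradiction. Q.E.D.

For $u$ satisfying (IN) and $|u|\le\delta$ on $\{t>-2\}$, define $H(T)\in[0,\infty]$ by
$$\sup_{t\ge T}|u|=\delta e^{-H(T)}.$$
Suppose that $u(t_1+i\theta_1)\ne0$ for some $t_1>0$. For a large fixed $\tau$, the conclusion of Lemma 4 fails at that point. So its hypothesis fails for every $T\ge t_1$. Thus:
$$\text{if }u\not\equiv0\text{ on }\{t>0\},\text{ then }H(T)<\infty\text{ and }G(H(T))\le\tau(T+2)\text{ for all large }T.\tag{5}$$

**2.3. Proof of Proposition 3(a).** Let $\Omega$ be the interior of $u^{-1}(0)$. Suppose that $z_1\in\mathbf D$ is a boundary point of $\Omega$. Choose $r$ so that $|u|\le\delta$ on the disc $|z-z_1|<10r$. Choose $z_0\in\Omega$ with $|z_0-z_1|<r$.

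In the coordinate $z=z_0+re^{-\zeta}$ we have $|u|\le\delta$ for $t>-2$, and $H(T)=\infty$ for large $T$. By (5), $u=0$ on $|z-z_0|<r$. So $z_1\in\Omega$, a contradiction. Hence $\Omega$ is empty or equal to $\mathbf D$.

**2.4. No zero of infinite order.** From now on $\Lambda\le\frac14$ and $u\not\equiv0$. Suppose that $u(z)=O(|z-z_0|^N)$ for all $N$. Use the coordinate $z=z_0+re^{-\zeta}$ with $r$ small. By 2.3, the estimate (5) applies. The sequence $H_j=H(3j)$ is finite and tends to $\infty$.

On $\{t\ge3j\}$ we have $\omega(|u|)\le\epsilon(H_j)$. Since $\epsilon(H_j)\to0$, Lemma 3 gives $H_{j+1}-H_j\ge1/(9\epsilon(H_j))$ for large $j$. Therefore
$$9\int_{H_j}^{H_{j+1}}\epsilon\ \ge\ \frac{\epsilon(H_{j+1})}{\epsilon(H_j)}\ \ge\ 1+\log\frac{\epsilon(H_{j+1})}{\epsilon(H_j)}.$$
Sum these inequalities, and use Cauchy–Schwarz and $\epsilon(h)\ge\epsilon_0/(1+h)$. This gives
$$j\le9\sqrt{H_jW(H_j)}+\log(1+H_j)+C.$$
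For large $h$, take $j$ with $H_j\le h<H_{j+1}$. By (5),
$$he^{-\gamma W(h)}\le G(H_{j+1})\le\tau(3j+5)\le C\sqrt{hW(h)}.$$
So $h\le CW(h)e^{2\gamma W(h)}$ for all large $h$. Hence $\liminf\gamma W(h)/\log h\ge\frac12$, which contradicts (4).

**2.5. Proof of Proposition 3(b).** We finish with a three-circles argument by compactness, of a familiar kind (compare [13]). Let the zero be at $0$, and put
$$M_j=\sup_{|z|\le2^{-j}}|u|>0,\qquad \nu_j=\log_2\frac{M_j}{M_{j+1}},\qquad u_j(z)=\frac{u(2^{-j}z)}{M_j}.$$
By 2.4, $\liminf\nu_j<\infty$. By Lemma A, the sequence $u_j$ is precompact for locally uniform convergence on $\mathbf D$, and $\bar\partial u_j\to0$ in $L^2_{loc}$. So every limit $F$ is holomorphic, with $|F|\le1$ and $F(0)=0$.

Write $M_F(r)=\max_{|z|=r}|F|$. Suppose that, for some $\tau\ge0$,
$$M_F(\tfrac12)\ge2^{-\tau}\qquad\text{and}\qquad M_F(\tfrac14)\le2^{-\tau}M_F(\tfrac12).\tag{6}$$
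Then $|z|^{-\tau}|F|$ has an interior maximum on the annulus $\frac14<|z|<1$. So the locally defined holomorphic map $z^{-\tau}F$ is constant. It follows that $\tau$ is a positive integer and $F=vz^\tau$, with $|v|=1$.

Suppose $\liminf\nu_j<\limsup\nu_j$, and choose a non-integer $\tau$ between them. Then $\nu_j\le\tau<\nu_{j+1}$ for infinitely many $j$. A limit along these $j$ satisfies (6), which is impossible.

So $\nu_j$ has a finite limit $m$, and every limit $F$ satisfies (6) with $\tau=m$. Thus $m$ is a positive integer, and $|u_j|\to|z|^m$ uniformly on $\frac14\le|z|\le\frac12$. Since $M_j=2^{-(m+o(1))j}$, the map $u$ has order $m$ at $0$.

**2.6. Proof of Propositions 2(a) and 1.** Given $z_0$, choose affine coordinates with $u(z_0)=0$ and $J(0)=J_{st}$. By 4.1, near $z_0$ the disc satisfies (IN) with a modulus $K\omega(Ks)$, for which $\Lambda=0$. By Proposition 3(a), the interior of each fibre is closed in $\mathbf D$, hence empty. Proposition 3(b) now gives Proposition 2(a).

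Let $J$ be of class $\mathcal C^\alpha$. Take $z_0=0$, let $m$ be the order there, and put $g=u/z^m$. By Lemma A,
$$\|\nabla u\|_{L^4(|z|<r)}\le r^{m-1/2-o(1)}.$$
With $|\bar\partial u|\le K|u|^\alpha|\partial u|$ and Hölder's inequality, this gives, for $2<p\le4$,
$$\|\bar\partial g\|_{L^p(r/2<|z|<r)}\le r^{m\alpha-1+2/p-o(1)}.$$
So $\bar\partial g\in L^p$ near $0$ for some $p>2$, and its Cauchy transform $g_1$ on a small disc is Hölder continuous. The difference $g-g_1$ is holomorphic off $0$ and is $O(|z|^{-1/2})$, so it extends holomorphically. Thus $g$ is Hölder continuous. Moreover $v=g(0)\neq0$, because the order is $m$.

The maps $u_r(z)=r^{-m}u(rz)$ converge locally uniformly to $vz^m$ as $r\to0$. They are locally bounded in $\mathcal C^{1/2}$ by Lemma A. They solve $\bar\partial u_r=Q(r^mu_r)\overline{\partial u_r}$, and the coefficient tends to $0$ locally in $\mathcal C^{\alpha/2}$. By the Schauder estimate (4.2), they are locally bounded in $\mathcal C^{1,\alpha/2}$, and so they converge in $\mathcal C^1$. This gives the expansion of $\partial u$, and shows that $du\neq0$ in a punctured neighbourhood of $0$.

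It also gives $|\bar\partial g|\le C|z|^{\alpha-1}$. Hence
$$|g_1(z)-g_1(0)|\le C|z|\int_{\mathbf C}\frac{|\xi|^{\alpha-2}}{|\xi-z|}\,dA(\xi)=C'|z|^\alpha.$$
So $g=v+O(|z|^\alpha)$, and Proposition 1 is proved.

## §3. Examples (proving Propositions 3(c) and 2(b)).

The letters $\gamma,\epsilon,W,\eta$ are given new values in this section.

**3.1. A profile.** Call $\gamma>0$ *admissible in dimension $n$* if there are $\beta_1,\beta_2>0$ with $\beta_1\beta_2=\gamma$, a constant $c<2$, and a smooth $\psi\ge0$ with compact support in $(-\frac n2,\frac n2)$, such that for all $x$
$$\sum_{k\in\mathbf Z}\psi(x-k)^2=1,\qquad\sum_{k\in\mathbf Z}\big(\beta_1|\psi'(x-k)|+\beta_2|x-k|\psi(x-k)\big)^2\le c^2.$$

**Lemma 5.** *Every $\gamma<2$ is admissible in some dimension. Every $\gamma<4/\pi$ is admissible in dimension $2$.*

*Proof.* The Gaussian $g=\pi^{-1/4}e^{-x^2/2}$ has $\int g^2=1$ and $\int(|g'|+|x|g)^2=2$. For $\gamma<2$, truncation and normalization give $g\in\mathcal C_c^\infty$ with
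$$g\geq0,\qquad \int g^2=1,\qquad \gamma\int(|g'|+|x|g)^2<4.$$
For small $b>0$, put
$$S_b(x)^2=b\sum_kg(b(x-k))^2,\qquad\psi(x)=\frac{\sqrt b\,g(bx)}{S_b(x)},\qquad\beta_1=\frac{\sqrt\gamma}b,\qquad\beta_2=b\sqrt\gamma.$$
By convergence of Riemann sums, $S_b\to1$ and $S_b'/b\to0$ uniformly as $b\to0$. The second sum in the definition then tends uniformly to $\gamma\int(|g'|+|x|g)^2$. This proves the first claim.

For $n=2$, take $\psi(x)=\cos\vartheta(|x|)$ on $[-1,1]$. Here $\vartheta$ is smooth on $[0,1]$, vanishes near $0$, satisfies $\vartheta(1-x)=\frac\pi2-\vartheta(x)$, and has $0\le\vartheta'\le\frac\pi2+\eta$, with $\eta$ small. For $0\le x\le1$ and $y=x-\frac12$, we have $\sum\psi'(x-k)^2=\vartheta'(x)^2$ and
$$\sum(x-k)^2\psi(x-k)^2=\tfrac14+y^2-y\sin\pi y+O(\eta)\le\tfrac14+O(\eta).$$
With $\beta_2=\pi\beta_1$, the triangle inequality allows $c=\sqrt{\pi\gamma}+O(\eta)$. Q.E.D.

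**3.2. The map.** Let $\gamma$ be admissible in dimension $n$, and assume that $\gamma\Lambda(\omega)>\frac12$. Put
$$\epsilon(h)=\int_0^1\omega(e^{-h-s})\varrho(s)\,ds,\qquad W(h)=\int_0^h\epsilon^2,$$
where $\varrho\geq0$ is smooth, supported in $(0,1)$, and of integral $1$. For $h\ge0$, the function $\epsilon$ is positive, nonincreasing and smooth, with bounded derivatives of all orders. It satisfies $\omega(e^{-h-1})\le\epsilon(h)\le\omega(e^{-h})$. So $W=o(h)$ and $\liminf W/\log h=\Lambda(\omega)$.

Choose $\mu$ with $\frac1{2\gamma}<\mu<\Lambda(\omega)$. For large $h$,
$$W(h)+1\ge W\big(h+\epsilon(h)^{-2}\big)\ge2\mu\log\frac1{\epsilon(h)}.$$
Since $2\gamma\mu>1$, it follows that
$$\epsilon(h)e^{\gamma W(h)}\to\infty.\tag{7}$$

Define functions $\sigma$, $h^+$, $N$ and $t$ of $h$ by
$$\sigma(h)=\beta_1\int_0^h\epsilon,\qquad\sigma(h^+)=\sigma(h)+\frac n2,\qquad N=e^{\gamma W(h^+)},\qquad t=\int_0^h\frac{dh}N.$$
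Any one of $h$, $\sigma$, $t$ can serve as the variable. As $h\to\infty$, we have $\sigma\to\infty$ and $t\to t_\infty\le\infty$.

Since $0\le W(h^+)-W(h)\le n\epsilon(h)/(2\beta_1)$, we have $N\sim e^{\gamma W(h)}=e^{o(h)}$. In particular $N\ge h^{1/2}$ for large $h$, and $t=O(h^{1/2})$. Moreover
$$t_\infty<\infty\quad\text{if }\gamma\Lambda(\omega)>1.\tag{8}$$
By (7), $\epsilon(h^+)N\to\infty$, and so $\epsilon(h)N\to\infty$.

Let $N_k$ be the integer part of the value of $N$ at $\sigma=k$. Write $\psi_k=\psi(\sigma-k)$ and $\psi_k'=\psi'(\sigma-k)$. Let $\mathbf e_k$ be the standard basis of $\mathbf C^n$, with indices taken modulo $n$. For $z=e^{-t-i\theta}$ and $h$ large, set
$$u=e^{-h}\sum_k\psi_k\,e^{-iN_k\theta}\,\mathbf e_k,$$
and set $u=0$ for $|z|\le e^{-t_\infty}$. The indices that contribute satisfy $|\sigma-k|<\frac n2$, so they are distinct modulo $n$. Hence $|u|=e^{-h}$.

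*The inequality.* We have $dh/dt=N$ and $d\sigma/dt=\beta_1\epsilon N$, where $\epsilon=\epsilon(h)$. In the variable $\zeta$,
$$2\bar\partial u=e^{-h}\sum B_ke^{-iN_k\theta}\mathbf e_k,\qquad B_k=(N_k-N)\psi_k+\beta_1\epsilon N\psi_k',$$
$$2\partial u=e^{-h}\sum A_ke^{-iN_k\theta}\mathbf e_k,\qquad A_k=-(N_k+N)\psi_k+\beta_1\epsilon N\psi_k'.$$
Now $d\log N/d\sigma=\beta_2\epsilon(h^+)$. If $|\sigma-k|<\frac n2$, this derivative is at most $\beta_2\epsilon(h)$ everywhere between $\sigma$ and $k$; this is the purpose of the shift $h^+$. Since $\epsilon N\to\infty$, we get
$$|N_k-N|\le\big(\beta_2|\sigma-k|+o(1)\big)\epsilon N.$$
Using $\sum\psi_k\psi_k'=0$, we conclude that
$$\Big(\sum B_k^2\Big)^{1/2}\le(c+o(1))\epsilon N,\qquad A:=\sum A_k\psi_k=-(2+o(1))N.\tag{9}$$
As $\sum A_k^2\ge A^2$ and $c<2$, for large $h$ we have
$$|\bar\partial u|\le\epsilon(h)|\partial u|\le\omega(|u|)|\partial u|.$$

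*Smoothness.* Consider polynomials in $N$, in $1/\epsilon(h^+)$, and in the bounded functions $\epsilon^{(j)}(h)$, $\epsilon^{(j)}(h^+)$, $\psi^{(j)}(\sigma-k)$. This class is stable under $d/dh$, because
$$\frac{d\sigma}{dh}=\beta_1\epsilon(h),\qquad\frac{dh^+}{dh}=\frac{\epsilon(h)}{\epsilon(h^+)},\qquad\frac{dN}{dh}=\gamma\epsilon(h)\epsilon(h^+)N.$$
For large $h$ we have $1/\epsilon(h^+)\le N$, and $N_k\le2N$ for the contributing indices. So each derivative of $u$ in $(t,\theta)$ is $O(e^{-h}N^C)$ for some $C$. Since $N$ and $1/|z|$ are $e^{o(h)}$, each derivative in $z,\bar z$ is at most $e^{-h+o(h)}$. Thus $u$ is smooth and vanishes to infinite order on $\{|z|\le e^{-t_\infty}\}$.

Restrict $u$ to a slightly larger disc and rescale that disc to $\mathbf D$. By (8) and Lemma 5, this proves the assertions of Proposition 3(c) about vanishing on a disc.

**3.3. The almost complex structure.** We show that $u$ solves (E) for a matrix $Q$ with
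$$\|Q(p)-Q(p')\|\le C\,\omega(|p-p'|^{1/4}).\tag{10}$$

For small $p\ne0$, put $h=-\log|p|$. Then $\psi_k$ and $b_k=B_k/A$ become functions of $p$. For $y\in\mathbf C$ and $a\ge0$, let $P(y,a)=y/\max(|y|,a)$, with $P(0,0)=0$. Define $Q(0)=0$ and
$$Q(p)w=\Big(\sum_{j=1}^n\frac{p_j}{|p|}w_j\Big)\sum_kb_k\,P\Big(\frac{p_k}{|p|},\psi_k\Big)\mathbf e_k,$$
where the index of $p_k$ is taken modulo $n$. By (9), $\|Q(p)\|\le\omega(|p|)$.

Let $p=u(\zeta)$ and $w=\overline{2\partial u}$. The first factor equals $e^{-h}A$. If $\psi_k>0$, then $P(p_k/|p|,\psi_k)=e^{-iN_k\theta}$. If $\psi_k=0$, then $\psi_k'=0$ and $b_k=0$. Hence $Q(u)\overline{\partial u}=\bar\partial u$.

To prove (10), let $|p'|\le|p|$. If $|p-p'|\ge|p|^4$, the left-hand side is at most $2\omega(|p|)\le2\omega(|p-p'|^{1/4})$.

Suppose that $|p-p'|<|p|^4$. By 3.2, the gradients of $b_k$, $\psi_k$ and $p/|p|$ are $O(|p|^{-1}N^C)=o(|p|^{-2})$. So these functions change by at most $d=|p-p'|^{1/2}$ between $p$ and $p'$. If $a>0$, and $y$ and $a$ each change by at most $d$, then $P(y,a)$ changes by at most
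$$\min(2,2d/a)\le2(d/a)^{1/2}.$$
Since $\psi$ is smooth, nonnegative and compactly supported, we have $|\psi'|\le C\psi^{1/2}$, and hence $|b_k|\le C\psi_k^{1/2}$. Each product $b_kP$ therefore changes by at most $Cd^{1/2}=C|p-p'|^{1/4}$. Only boundedly many $k$ contribute. Finally $s\le\omega(s)$ for small $s$, by (7). This proves (10) near $0$.

Multiply $Q$ by a smooth cutoff equal to $1$ near $0$, with support so small that $\|Q\|\le\frac12$. Restrict $u$ accordingly. By 4.1, $u$ is $J$-holomorphic for a structure $J$ on $\mathbf C^n$ that also satisfies (10).

*Proof of Proposition 2(b).* Let $\Lambda(\omega)>0$. Apply the construction, with $n=2$ and $\gamma=1$, to the modulus $K\omega(s^4)$, where $K^2\Lambda(\omega)>4$. By (8), $u$ vanishes on a disc. By (10), $J$ is of class $\mathcal C^\omega$. For $n>2$, take the product with the standard $\mathbf C^{n-2}$. Q.E.D.

**3.4. A non-isolated zero.** It remains to produce a non-isolated zero of infinite order when $\gamma\Lambda(\omega)>\frac12$. As in [11], we insert linear factors.

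Choose $a>1$ with $\gamma\Lambda(\omega)>a^2/2$, and carry out 3.2 for the modulus $\omega(s^{a^2})$. Then
$$\epsilon^*:=\epsilon(h/a)\le\omega(e^{-ah}).$$
If $t_\infty<\infty$ there is nothing more to do. So assume that $t_\infty=\infty$.

We first make $u$ holomorphic near the points $\zeta_j=2^j$, for $j$ large. Fix a small $\eta>0$. Choose $R$ and a smooth $\chi:\mathbf C\to[0,1]$ such that $\chi=0$ for $|\zeta|\le1/\eta$, $\chi=1$ for $|\zeta|\ge R/2$, and $|\zeta||\nabla\chi|\le\eta$. Below, $C$ does not depend on $\eta$ or $R$, and $t$ is large.

Let $n_j$ be the value of $N$ at $\zeta_j$. On the disc $|\zeta-\zeta_j|\le R/n_j$, the function $h$ varies by a bounded amount, and $N-n_j=o(\epsilon^*N)$. By the formulas of 3.2, the map $U=e^{n_j(\zeta-\zeta_j)}u$ satisfies $|\nabla U|\le C\epsilon^*n_j|U|$ there. On this disc, replace $u$ by
$$\tilde u=e^{-n_j(\zeta-\zeta_j)}\Big[U(\zeta_j)+\chi\big(n_j(\zeta-\zeta_j)\big)\big(U-U(\zeta_j)\big)\Big],$$
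and let $\tilde u=u$ outside these discs. Then $\tilde u$ is holomorphic on $\Delta_j=\{|\zeta-\zeta_j|<1/(\eta n_j)\}$. Everywhere we have
$$|\tilde u|\sim e^{-h},\qquad|\partial\tilde u|\sim Ne^{-h},\qquad|\bar\partial\tilde u|\le\big(\tfrac c2+C\eta\big)\epsilon^*Ne^{-h}.$$

Now let $\Pi=\prod_j(1-e^{\zeta-\zeta_j})$. Let $r$ be the minimum of $1$ and the distance in $Z$ to the set $\{\zeta_j\}$. Estimating the factors one by one gives
$$r/C\le|\Pi|\le e^{Ct\log t}=e^{o(h)},\qquad|\Pi'/\Pi|\le C/r+C\log t.$$
We have $\log t=o(N)$. Since $d(1/N)/dt\to0$, we also have $1/r\le2\eta N$ outside the $\Delta_j$. So, outside the $\Delta_j$,
$$|\Pi'/\Pi|\le C\eta N\qquad\text{and}\qquad|\Pi\tilde u|\ge e^{-ah}.$$
For $\eta$ small, the map $\hat u=\Pi\tilde u$ therefore satisfies there
$$|\bar\partial\hat u|\le\epsilon^*|\partial\hat u|\le\omega(|\hat u|)|\partial\hat u|.$$
On the $\Delta_j$ it is holomorphic.

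The derivatives of $\Pi$ are at most $e^{o(h)}$, by Cauchy's estimates. Those of $\tilde u$ are at most $e^{-h+o(h)}$. So $\hat u$ is smooth and vanishes to infinite order at $z=0$. It also vanishes at the points $z=\exp(-2^j)$. With Lemma 5, this completes the proof of Proposition 3(c).

## §4. Appendix.

**4.1.** Write $i$ for $J_{st}$. If $u_y=Ju_x$, then $2\bar\partial u=(1+iJ)u_x$ and $2\partial u=(1-iJ)u_x$. When $\|J-i\|\le1$, it follows that $\bar\partial u=q\,\partial u$, where
$$q=(1+iJ)(1-iJ)^{-1}.$$
This operator is antilinear, and $\|q\|\le\|J-i\|$. Writing $qw=Q\bar w$ gives (E).

Conversely, let $\|Q\|\le\frac12$ and $qw=Q\bar w$. Then $J=(1-q)^{-1}i(1-q)$ is an almost complex structure with the same regularity as $Q$, and (E) is equivalent to $u_y=J(u)u_x$.

**4.2.** We used two standard elliptic estimates. The first is the Schauder estimate (see [1], [12]). Let $0<\beta<1$, and let $q$ be a real-linear coefficient of small $\mathcal C^\beta$ norm on a disc. Then a bounded $W^{1,2}_{loc}$ solution of $\bar\partial u=q\,\partial u$ satisfies $\|u\|_{\mathcal C^{1,\beta}}\le C\sup|u|$ on any smaller concentric disc. The second estimate goes back to Bojarski [2].

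**Lemma A.** *There is $\kappa_n\in(0,\frac16]$ with the following property. If $u\in W^{1,2}_{loc}(\mathbf D,\mathbf C^n)$ and $|\bar\partial u|\le\kappa_n|\partial u|$, then for $r<1$ the $W^{1,4}$ and $\mathcal C^{1/2}$ norms of $u$ on $\{|z|<r\}$ are at most $C(n,r)\|u\|_{L^2(\mathbf D)}$.*

*Proof.* Write $\bar\partial u=\mu\,\partial u$, with a measurable matrix $\mu$ of norm at most $\kappa_n$, extended by $0$ outside $\mathbf D$. Let $\mathcal S$ be the Beurling transform, which is bounded on $L^2$ and $L^4$ [1]. For a cutoff $\chi$,
$$(1-\mu\mathcal S)\,\bar\partial(\chi u)=(\bar\partial\chi-\mu\,\partial\chi)u.$$
If $\kappa_n$ is small, the Neumann series inverts $1-\mu\mathcal S$ on both spaces. Use this first in $L^2$. Then use the embedding $W^{1,2}\subset L^4_{loc}$ and repeat in $L^4$, with a smaller cutoff. Finally, $W^{1,4}\subset\mathcal C^{1/2}$. Q.E.D.

## REFERENCES.

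[1] K. Astala, T. Iwaniec, G. Martin. *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane.* Princeton Univ. Press (2009).

[2] B.V. Bojarski. Generalized solutions of a system of differential equations of the first order and elliptic type with discontinuous coefficients. Univ. of Jyväskylä, Report 118 (2009). (Translation of a paper of 1957.)

[3] E. Calabi. Isometric imbedding of complex manifolds. Ann. of Math. **58** (1953), 1–23.

[4] A. Coffman, Y. Pan. Smooth counterexamples to strong unique continuation for a Beltrami system in $\mathbf C^2$. Comm. Partial Differential Equations **37** (2012), 2228–2244.

[5] L. Hörmander. *The Analysis of Linear Partial Differential Operators III.* Springer (1985), §17.2.

[6] S. Ivashkovich, V. Shevchishin. Local properties of $J$-complex curves in Lipschitz-continuous structures. Math. Z. **268** (2011), 1159–1210.

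[7] T. Iwaniec, G. Verchota, A. Vogel. The failure of rank-one connections. Arch. Ration. Mech. Anal. **163** (2002), 125–169.

[8] Y. Pan, T. Wolff. A remark on unique continuation. J. Geom. Anal. **8** (1998), 599–604.

[9] Y. Pan, Y. Zhang. Unique continuation for $\bar\partial$ with square-integrable potentials. arXiv:2203.04346.

[10] A. Pliś. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. Bull. Acad. Polon. Sci. **11** (1963), 95–100.

[11] J.-P. Rosay. Uniqueness in rough almost complex structures, and differential inequalities. Ann. Inst. Fourier **60** (2010), 2261–2273. (Statement numbers refer to arXiv:0911.0668.)

[12] J.-C. Sikorav. Some properties of holomorphic curves in almost complex manifolds. In *Holomorphic Curves in Symplectic Geometry*, Birkhäuser (1994).

[13] L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. Ann. of Math. **118** (1983), 525–571.

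AMS classification: Primary 32Q65. Secondary 35B60, 35R45.

Key words: $J$-holomorphic curves, unique continuation, modulus of continuity, Carleman estimates.
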